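\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{knowntheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}
\title[concavity of entropy]{A short proof of the concavity of the entropy on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Lu and Zhang recently showed that the entropy is concave along the Neumann heat flow on a compact Riemannian manifold, provided that the negative parts of the Ricci curvature and of the second fundamental form are small compared with two spectral constants. We give a short, self-contained proof of their theorem, under a weaker hypothesis. A single pointwise inequality for the square root of the solution reduces concavity to a linear $L^2$ bound of the Hessian by the Laplacian, and that bound is read off from Reilly's formula. The argument needs neither their second order log Poincar\'e inequality nor an $L^4$ gradient estimate.
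\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

\subsection{Concavity of Entropy under Curvature and Boundary Bounds}

Throughout, $(\M,g)$ is a compact, connected, $n$-dimensional Riemannian manifold whose boundary is $C^2$ or empty, and $\nu$ is the outward unit normal. As in \cite{FLZ}, we consider positive solutions $u\in C^\infty(\M\times(0,\infty))$ of
\begin{equation}\label{heat}
\partial_tu=\Delta u\quad\text{in }\M\times(0,\infty),
\qquad
\partial_\nu u=0\quad\text{on }\partial\M\times(0,\infty).
\end{equation}
Integrals are taken with respect to the Riemannian measures of $\M$ and $\partial\M$. The entropy of $u$ and its derivative, the Fisher information, are
\begin{equation}\label{entropy}
E(t)=-\int_\M u\ln u,
\qquad
E'(t)=-\int_\M(1+\ln u)\Delta u=\int_\M\frac{|\nabla u|^2}{u}.
\end{equation}

Concavity of $E$ in Euclidean space follows from work of Costa \cite{Co}. Ni \cite{Ni} proved it when $\Ric\ge0$ and $\II\ge0$, where $\II(X,Y)=g(\nabla_X\nu,Y)$ is the second fundamental form. For nonconvex domains, a short time bound on the Fisher information was obtained in \cite{CFM}. Fu, Lu and Zhang \cite{FLZ} then found that concavity itself survives an explicit amount of negative curvature and nonconvexity. The purpose of this note is to simplify their proof.

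The statements require some notation. We write $\|\cdot\|$ for the $L^2(\M)$ norm of a function or tensor. Let $K=\|\Ric^-\|_{L^\infty}$ be the least nonnegative number with $\Ric\ge-Kg$. Let $\lambda_1>0$ be the first nonzero eigenvalue of $-\Delta$, with the Neumann condition if $\partial\M\ne\emptyset$, and let $\lambda_{tr}>0$ be the best constant in the trace inequality. Thus, for $\phi\in H^1(\M)$ with mean value $\bar\phi$,
\begin{equation}\label{constants}
\lambda_1\|\phi-\bar\phi\|^2\le\|\nabla\phi\|^2,
\qquad
\lambda_{tr}\int_{\partial\M}\phi^2\le\|\nabla\phi\|^2+\|\phi\|^2 .
\end{equation}

\begin{knowntheorem}[{\cite[Theorem 1.1]{FLZ}}]
One has $E''(t)\le0$ for all $t>0$ if $\M$ is closed and $K\le\lambda_1/n$. The same holds if $\II\ge-\sigma g_{\partial\M}$ for some $\sigma\ge0$ and
\begin{equation}\label{FLZcond}
K\le\frac{\lambda_1}{n}-\frac{\sigma\lambda_1(n+4\sqrt n+8)}{2n\lambda_{tr}}-\frac{\sigma}{\lambda_{tr}} .
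\end{equation}
\end{knowntheorem}

We prove the following stronger form.

\begin{theorem}\label{main}
Assume one of the following.
\begin{itemize}
\item[(a)] $\M$ is closed and $K\le 4\lambda_1/n$.
\item[(b)] $\M$ has boundary, $\II\ge-\sigma g_{\partial\M}$ for some $\sigma\ge0$, and
\begin{equation}\label{cond}
K\le\frac{4\lambda_1}{n}-\frac{\sigma\lambda_1(n+4)}{n\lambda_{tr}}-\frac{\sigma}{\lambda_{tr}} .
\end{equation}
\end{itemize}
Then every positive solution of \eqref{heat} satisfies $E''(t)\le0$ for all $t>0$. That is, its Fisher information is nonincreasing.
\end{theorem}

Setting $K=0$ in (b) gives a criterion for Euclidean domains.

\begin{corollary}
On a bounded $C^2$ domain in $\mathbb R^n$ with $\II\ge-\sigma g_{\partial\M}$, the entropy is concave in time whenever
\[
0\le\sigma\le\frac{4\lambda_1\lambda_{tr}}{(n+4)\lambda_1+n}.
\]
\end{corollary}

\begin{remark}
Theorem \ref{main} contains the theorem of Fu, Lu and Zhang. This is clear for closed manifolds. If there is a boundary, put $s=\sigma/\lambda_{tr}$. Then \eqref{FLZcond} says that $n(K+s)/\lambda_1+\frac12(n+4\sqrt n+8)s\le1$. Hence
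\[
\frac{n(K+s)}{\lambda_1}+(n+4)s\le2,
\]
while \eqref{cond} only asks this quantity to be at most $4$.
\end{remark}

\subsection{The Method and Earlier Work}

The proof in \cite{FLZ} starts from Ni's formula for $E''$ in terms of $\nabla^2\ln u$. It absorbs the curvature term by a second order log Poincar\'e inequality, obtained by a trace-free decomposition and a completion of squares. The boundary term is handled by the trace inequality and two more nonlinear estimates from \cite{CFHS,CGK}, one for $\int u|\nabla\ln u|^4$ and one for $\int|\nabla^2\sqrt u|^2$.

Here we work only with $v=\sqrt u$. Ni's formula and the three nonlinear estimates are replaced by one integration by parts and Lemma \ref{cubic}, which together give
\begin{equation}\label{reduction}
\frac18E''(t)\le\frac{n}{n+4}\|\nabla^2v\|^2-\|\Delta v\|^2
\end{equation}
with no curvature assumption. What remains is linear in $v$, and follows from Reilly's formula \cite{Re} and \eqref{constants}.

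The ingredients have precedents. The identity in \eqref{pointwise} below is also a step in \cite{FLZ}, and we use the trace inequality as they do. Lemma \ref{cubic} is equivalent to a comparison of the Hessians of $\sqrt u$ and $\ln u$ (see Remark \ref{logP}). Such comparisons go back to Gianazza, Savar\'e and Toscani \cite{GST} and J\"ungel and Matthes \cite{JM}, and Bochner's formula is applied to $\sqrt u$ in \cite{CGK}.

On closed manifolds, the idea of combining a spectral gap with Bochner's formula in this setting is due to Rothaus \cite{Ro}; see also \cite{DEL,GS}. The closest result of this kind is Ji's lower bound \cite{Ji} for the constant in the Bakry--\'Emery criterion. It comes from optimizing over a family of weighted Bochner inequalities for the powers of $u$. For $n\ge2$ it yields concavity on closed manifolds when $K\le\frac{4n-1}{n(n-1)}\lambda_1$, so the constant in (a) is not new. The contribution of this note is the short route through \eqref{reduction}, which covers nonconvex boundaries with almost no extra work, and the resulting condition \eqref{cond}.

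Section 2 contains the lemma, the proof of Theorem \ref{main}, and a closing remark that recovers the log Poincar\'e inequality of \cite{FLZ}.

\section{\bf Concavity of Entropy and a Hessian Inequality}

We begin with the only nonlinear estimate that is needed.

\begin{lemma}\label{cubic}
Let $v\in C^2(\M)$ be positive, with $\partial_\nu v=0$ on $\partial\M$, and put $p=|\nabla v|^2/v$. Then
\[
-\int_\M p\,\Delta v\le\frac{n}{n+4}\|\nabla^2v\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cubic}]
The product rule gives
\[
\dive(p\nabla v)=p\,\Delta v+\frac2v\nabla^2v(\nabla v,\nabla v)-p^2 .
\]
The tensor $\nabla^2v-v^{-1}dv\otimes dv$ has trace $\Delta v-p$. Therefore, by $|A|^2\ge(\operatorname{tr}A)^2/n$ and $(a-b)^2\ge-4ab$,
\begin{equation}\label{pointwise}
\begin{aligned}
|\nabla^2v|^2+p\,\Delta v-\dive(p\nabla v)
&=\Big|\nabla^2v-\frac{dv\otimes dv}{v}\Big|^2\\
&\ge\frac{(\Delta v-p)^2}{n}\ge-\frac4n\,p\,\Delta v .
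\end{aligned}
\end{equation}
The divergence has integral zero because $\partial_\nu v=0$. Integrating \eqref{pointwise} and rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v=\sqrt u$ and $p=|\nabla v|^2/v$. By \eqref{heat} and \eqref{entropy}, we have $\partial_tv=\Delta v+p$, $\partial_\nu v=0$ and $E'=4\|\nabla v\|^2$. Hence
\[
\frac18E''=\int_\M\langle\nabla v,\nabla\partial_tv\rangle
=-\|\Delta v\|^2-\int_\M p\,\Delta v ,
\]
and Lemma \ref{cubic} gives \eqref{reduction}. So it is enough to show that
\begin{equation}\label{goal}
\|\nabla^2v\|^2\le\Big(1+\frac4n\Big)\|\Delta v\|^2 .
\end{equation}

We use two classical linear facts, valid under the Neumann condition:
\begin{gather}
\lambda_1\|\nabla v\|^2\le\|\Delta v\|^2,\label{gap}\\
\|\nabla^2v\|^2=\|\Delta v\|^2-\int_\M\Ric(\nabla v,\nabla v)-\int_{\partial\M}\II(\nabla v,\nabla v).\label{reilly}
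\end{gather}
The first follows from $\|\nabla v\|^2=-\int_\M(v-\bar v)\Delta v\le\lambda_1^{-1/2}\|\nabla v\|\,\|\Delta v\|$. The second is Reilly's formula. To verify it, integrate Bochner's formula
\[
\tfrac12\Delta|\nabla v|^2=|\nabla^2v|^2+\langle\nabla v,\nabla\Delta v\rangle+\Ric(\nabla v,\nabla v).
\]
The left side gives $\int_{\partial\M}\nabla^2v(\nabla v,\nu)$, and differentiating $\langle\nabla v,\nu\rangle=0$ along the tangent field $\nabla v$ shows that $\nabla^2v(\nabla v,\nu)=-\II(\nabla v,\nabla v)$.

\medskip
\noindent{\bf Case (a):} By \eqref{reilly} and \eqref{gap},
\[
\|\nabla^2v\|^2\le\|\Delta v\|^2+K\|\nabla v\|^2\le\Big(1+\frac{K}{\lambda_1}\Big)\|\Delta v\|^2 .
\]
Since $K/\lambda_1\le4/n$, this proves \eqref{goal}.

\medskip
\noindent{\bf Case (b):} Put $s=\sigma/\lambda_{tr}$. Condition \eqref{cond} can be rewritten as
\[
1+\frac{K+s}{\lambda_1}\le(1-s)\Big(1+\frac4n\Big),
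\]
so in particular $s<1$. The function $|\nabla v|$ is Lipschitz, with $\big|\nabla|\nabla v|\big|\le|\nabla^2v|$ almost everywhere. The trace inequality in \eqref{constants} therefore gives
\[
-\int_{\partial\M}\II(\nabla v,\nabla v)\le\sigma\int_{\partial\M}|\nabla v|^2\le s\big(\|\nabla^2v\|^2+\|\nabla v\|^2\big).
\]
Inserting this in \eqref{reilly} and using \eqref{gap}, we obtain
\[
(1-s)\|\nabla^2v\|^2\le\Big(1+\frac{K+s}{\lambda_1}\Big)\|\Delta v\|^2\le(1-s)\Big(1+\frac4n\Big)\|\Delta v\|^2 .
\]
Division by $1-s$ proves \eqref{goal}, and with it the theorem.
\end{proof}

\begin{remark}\label{logP}
The sharp second order log Poincar\'e inequality \cite[Lemma 2.1]{FLZ} was not used above, but it also follows quickly from \eqref{pointwise}. Let $u\in C^2(\M)$ be positive with $\partial_\nu u=0$. Put $v=\sqrt u$, $p=|\nabla v|^2/v$ and $Y=\int_\M p\,\Delta v$. Since $v\nabla^2\ln u=2(\nabla^2v-v^{-1}dv\otimes dv)$, integration of \eqref{pointwise} gives
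\[
D:=\frac14\int_\M u|\nabla^2\ln u|^2=\|\nabla^2v\|^2+Y\ge\frac1n\|\Delta v-p\|^2 .
\]
If $Y\ge0$, then $nD\ge n\|\nabla^2v\|^2\ge\|\Delta v\|^2$. If $Y<0$, then $nD\ge\|\Delta v-p\|^2\ge\|\Delta v\|^2$. In both cases \eqref{gap} yields
\[
\int_\M u|\nabla\ln u|^2\le\frac{n}{\lambda_1}\int_\M u|\nabla^2\ln u|^2 .
\]
The identity $D=\|\nabla^2v\|^2+Y$ also shows that Lemma \ref{cubic} is equivalent to $\|\nabla^2\sqrt u\|^2\le\frac{n+4}{16}\int_\M u|\nabla^2\ln u|^2$. This is the inequality that \cite{FLZ} takes from \cite{CFHS,CGK}, with the constant $\frac{n+4\sqrt n+8}{8}$.
\end{remark}

\end{document}
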